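\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Nl}{N_{\mathrm{light}}}
\newcommand{\Nc}{N_{\mathrm{crit}}}

\title[Common values of $\phi$ and $\sigma$]{Common values of $\phi$ and $\sigma$:\\ a short proof of the Ford--Pollack bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V_\phi(x)$ and $V_\sigma(x)$ count the integers up to $x$ in the ranges of Euler's function and of the sum-of-divisors function, and let $V_{\phi,\sigma}(x)$ count those in both ranges. Using the structure theory of totients and an iterated sieve, Ford and Pollack proved that $V_{\phi,\sigma}(x)\le (V_\phi(x)+V_\sigma(x))/(\log\log x)^{1/2+o(1)}$. We give a short proof that needs neither of these tools, nor the order of magnitude of $V_\phi(x)$. It rests on randomly deleting a few prime factors of one shifted prime, and it gives
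\[ V_{\phi,\sigma}(x)\ll \frac{(\log\log\log x)^{18}}{(\log\log x)^{1/2}}\,\bigl(V_\phi(x)+V_\sigma(x)\bigr). \]
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of results}
Let $f$ be Euler's function $\phi$ or the sum-of-divisors function $\sigma$. We write $\V_f$ for the range of $f$, $\V_f(x)$ for the part of the range in $[1,x]$, and $V_f(x)$ for the size of that part. Erd\H{o}s \cite{erdos35} found that $V_\phi(x)=x/(\log x)^{1+o(1)}$, and Pomerance \cite{pomerance86} sharpened the upper bound to
\begin{equation}\label{eq:pom}
V_\phi(x)\le \frac{x}{\log x}\exp\bigl(O((\log_3x)^2)\bigr),
\end{equation}
where $\log_k$ is the $k$-fold iterated logarithm. Maier and Pomerance \cite{MP88} identified the best constant in the exponent. Ford \cite{ford98} then determined the order of magnitude of both $V_\phi(x)$ and $V_\sigma(x)$, and a recent preprint \cite{OAI} builds on his methods to give an asymptotic formula for $V_\phi(x)$.

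Let $V_{\phi,\sigma}(x):=\#(\V_\phi(x)\cap\V_\sigma(x))$. Ford, Luca, and Pomerance \cite{FLP10} settled a problem of Erd\H{o}s by showing that $V_{\phi,\sigma}(x)\to\infty$. In the other direction, Ford and Pollack \cite{FP12} showed that the two ranges are almost disjoint.

\begin{thmA}
As $x\to\infty$,
\[ V_{\phi,\sigma}(x)\le \frac{V_\phi(x)+V_\sigma(x)}{(\log_2x)^{1/2+o(1)}}. \]
\end{thmA}

Their proof is the only one we know of. It places the prime factors of a typical preimage in Ford's fundamental simplex and away from one of its faces. It then treats the equation $\phi(n)=\sigma(n')$ by a sieve iterated about $\log_3x$ times. Our purpose is to prove Theorem A without this machinery, in the following slightly more explicit form.

\begin{thm}\label{thm:main}
For large $x$,
\[ V_{\phi,\sigma}(x)\ll \frac{(\log_3x)^{18}}{(\log_2x)^{1/2}}\,\bigl(V_\phi(x)+V_\sigma(x)\bigr). \]
\end{thm}

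No result from the papers above is assumed. Beyond elementary prime number theory, we use only the upper bound sieve, the fundamental lemma, and the Bombieri--Vinogradov theorem.

\subsection{Sketch}
We write an $f$-value as $v=f(p)w$, where $p$ is a large prime and $w$ is itself an $f$-value. The factor $w$ is not broken into shifted primes. The main thing we need to know about the possible $w$ is that their reciprocal sum is small.

A second expression $v=f'(p')w'$ requires a divisor $w'$ of $v$ that lies in $\V_\phi\cup\V_\sigma$ and makes $v/w'\pm1$ prime. Each candidate $w'$ should succeed with probability about $1/\log x$. We therefore call the expression $f(p)w$ \emph{light}, \emph{critical}, or \emph{heavy} according as the number of candidates is well below, close to, or well above $\log x$. A first moment estimate shows that few integers have a heavy expression. A single application of the sieve shows that light expressions rarely have a competitor. Hence nearly every common value has a critical expression, and the number of light expressions is not much more than $V_\phi(x)+V_\sigma(x)$.

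It remains to see that critical expressions are much rarer than light ones. Fix $w$. A typical candidate $w'$ uses a positive proportion of the roughly $\log_2x$ prime factors of $f(p)$. Deleting a few of these primes at random therefore destroys most of the candidates, and turns a critical number into a light one. But the number of prime factors of $f(p)$ has standard deviation about $(\log_2x)^{1/2}$, so the deletion changes probabilities only by a factor $1+O((\log_2x)^{-1/2+o(1)})$. This is the source of the exponent $1/2$. We carry out the deletion in the Kubilius model for shifted primes.

\subsection*{Notation}
The letters $p,p',\ell,Q$ denote primes, and $f,f'$ denote members of $\{\phi,\sigma\}$. We write $P^+(n)$ for the largest prime factor of $n$, with $P^+(1)=1$. The functions $\Omega$ and $\omega$ count prime factors with and without multiplicity, and $\tau$ counts divisors. Given a parameter $y$, an integer is \emph{smooth} if all its prime factors are $\le y$, and \emph{rough} if all are $>y$. The largest smooth divisor of $n$ is $n_y$. All implied constants are absolute.

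\section{Preliminaries}

\subsection{Sieve tools}
We first state the three standard results that we quote. For part (i), see \cite[Chapter 2]{HR74}. Parts (ii) and (iii) are cases of the fundamental lemma and the Bombieri--Vinogradov theorem; see \cite[Lemma 6.3 and Theorem 17.1]{IK04}.

\begin{lem}\label{lem:standard}\mbox{}
\begin{enumerate}
\item If $2\le y\le X$, there are $O(X/\log y)$ rough integers in $[1,X]$. If $x\ge16$, if $a,a'\le x$ are positive integers, and if $\epsilon,\epsilon'\in\{\pm1\}$ with $(a,\epsilon)\ne(a',\epsilon')$, then for $X\ge2$,
\[ \#\{Q\le X: aQ+\epsilon\text{ and }a'Q+\epsilon'\text{ are prime}\}\ll \frac{X(\log_2x)^3}{(\log X)^3}. \]
\item Let $2\le y\le D$, $M\ge0$, and $0\le\gamma_\ell\le\min\{\frac12,\frac1{\ell-1}\}$. Suppose that a finite set of positive integers contains $M\prod_{\ell\mid d}\gamma_\ell+\theta_d$ multiples of $d$, where $d$ runs over the squarefree smooth numbers. Then the number of its rough elements is
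\[ M\prod_{\ell\le y}(1-\gamma_\ell)\,\bigl(1+O(e^{-\log D/\log y})\bigr)+O\Bigl(\sum_{d\le D}|\theta_d|\Bigr). \]
\item For $X\ge2$, put $\Delta(q):=\#\{p: f(p)\le X,\ q\mid f(p)\}-\pi(X)/\phi(q)$. Then
\[ \sum_{q\le X^{2/5}}|\Delta(q)|\ll X/(\log X)^8. \]
\end{enumerate}
\end{lem}

The Kubilius model for $f(p)_y$ is the random integer $\bs=\prod_{\ell\le y}\ell^{e_\ell}$, whose exponents are independent and satisfy
\[ \PP(e_\ell=0)=1-\frac1{\ell-1},\qquad \PP(e_\ell=j)=\frac1{\ell^{j}}\quad(j\ge1). \]
Note that $\bs$ is always even. The next lemma is known; a sharper comparison with the model is due to Ford \cite[Theorem 1]{ford24}. We include the usual sieve argument, which is short for the accuracy we need.

\begin{lem}\label{lem:model}
Let $10\le y\le X$ and $u=\log X/\log y$, and put $\eta:=e^{-u/5}+1/\log X$. For every set $\mathcal E$ of positive integers,
\[ \#\{p: f(p)\le X,\ P^+(f(p))>y,\ f(p)_y\in\mathcal E\}=\pi(X)\bigl(\PP(\bs\in\mathcal E)+O(\eta)\bigr). \]
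In particular, only $O(\eta\pi(X))$ primes $p$ have $f(p)\le X$ and $P^+(f(p))\le y$.
\end{lem}

\begin{proof}
We may assume $u\ge5$. Put $D=X^{1/5}$, and let $s\le D$ be even and smooth. Apply Lemma \ref{lem:standard}(ii) to the integers of the form $f(p)/s$ with $f(p)\le X$. Here $M=\pi(X)/\phi(s)$, we have $\gamma_\ell=1/\ell$ for $\ell\mid s$ and $\gamma_\ell=1/(\ell-1)$ otherwise, and $\theta_d=\Delta(sd)$. At most one of these integers equals $1$. So the number of $p$ with $f(p)\le X$, $P^+(f(p))>y$, and $f(p)_y=s$ is
\begin{equation}\label{eq:ones}
\pi(X)\,\PP(\bs=s)\bigl(1+O(e^{-u/5})\bigr)+O\Bigl(1+\sum_{d\le D}|\Delta(sd)|\Bigr).
\end{equation}
By Cauchy's inequality, the trivial bound $\Delta(q)\ll X/q$, and Lemma \ref{lem:standard}(iii), the sum over $s$ of the last error term is
\[ \ll D+\Bigl(X\sum_{q\le D^2}\frac{\tau(q)^2}{q}\Bigr)^{1/2}\Bigl(\sum_{q\le D^2}|\Delta(q)|\Bigr)^{1/2}\ll\frac{X}{(\log X)^2}. \]
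Moreover,
\[ \PP(\bs>D)\le e^{-u/5}\,\EE\,\bs^{1/\log y}=e^{-u/5}\prod_{\ell\le y}\Bigl(1+O\Bigl(\frac{\log\ell}{\ell\log y}\Bigr)\Bigr)\ll e^{-u/5}. \]
Thus the sum of \eqref{eq:ones} over all even smooth $s\le D$ accounts for all but $O(\eta\pi(X))$ of the $\pi(X)+O(1)$ primes with $f(p)\le X$. Restricting the sum to $s\in\mathcal E$ gives the lemma.
\end{proof}

\subsection{Anatomical tools}
For $X\ge3$ and $1\le t\le3/2$, Mertens' theorem gives
\begin{equation}\label{eq:euler}
\sum_{P^+(n)\le X}\frac{t^{\Omega(n)}}{n}=\prod_{\ell\le X}\Bigl(1-\frac t\ell\Bigr)^{-1}\ll(\log X)^t.
\end{equation}
Taking $t=3/2$, we find that
\begin{equation}\label{eq:many}
\sum_{\substack{P^+(n)\le X\\ \Omega(n)>10\log_2X}}\frac1n\ll(\log X)^{3/2-10\log(3/2)}\le(\log X)^{-2}.
\end{equation}

Call an odd prime $p$ \emph{poor} (for $f$) if $\Omega(f(p))<\frac12\log_2f(p)$. As Erd\H{o}s \cite{erdos35} observed, such primes are rare:
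\begin{equation}\label{eq:poor}
\#\{p\text{ poor}: f(p)\le X\}\ll X/(\log X)^{1.1}.
\end{equation}
This follows from Lemma \ref{lem:model} with $y=X^{1/\log_2X}$, since then $\eta\ll(\log X)^{-1/5}$ and
\[ \PP\bigl(\omega(\bs)<\tfrac12\log_2X\bigr)\le(\log X)^{(\log2)/2}\,\EE\,2^{-\omega(\bs)}\ll\frac{(\log X)^{(\log 2)/2}}{(\log y)^{1/2}}\ll(\log X)^{-0.1}. \]

The next lemma is a logarithmic form of Pomerance's bound \eqref{eq:pom}. We prove it by iterating Erd\H{o}s's idea that many large primes in $n$ force too many primes in $f(n)$.

\begin{lem}\label{lem:recip}
For large $x$, we have $\sum_{v\in\V_f(x)}1/v\le\exp(O((\log_3x)^2))$.
\end{lem}

\begin{proof}
For $t\ge1$, consider the squarefree $n$ all of whose prime factors $p$ are not poor and satisfy $f(p)\le\exp(e^t)$. Let $G(t)$ be the reciprocal sum of the \emph{distinct} numbers $f(n)$ that arise.

By \eqref{eq:many}, the values with $\Omega(f(n))>20t$ contribute $O(1)$ to $G(2t)$. For any other value counted by $G(2t)$, at most $40$ primes $p\mid n$ have $f(p)>\exp(e^t)$, because each of them has $\Omega(f(p))\ge t/2$. Hence
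\[ G(2t)\le O(1)+G(t)\Bigl(1+\sum_{f(p)\le\exp(e^{2t})}\frac1{f(p)}\Bigr)^{40}\ll t^{40}G(t), \]
and so $G(2^j)\le\exp(O(j^2))$ for $j\ge1$.

An arbitrary $n$ is a product of three pairwise coprime factors: a squarefull number, a product of distinct poor primes, and a product of distinct primes that are not poor. Therefore
\[ \sum_{v\in\V_f(x)}\frac1v\le G(\log_2x)\sum_{m\text{ squarefull}}\frac1{f(m)}\prod_{p\text{ poor}}\Bigl(1+\frac1{f(p)}\Bigr)\ll G(\log_2x), \]
the product being convergent by \eqref{eq:poor}.
\end{proof}

\subsection{Random deletion}
The following lemma takes the place of the structure theory. Its proof adapts two devices familiar from percolation (see \cite[Chapter 2]{grimmett}): ``sprinkling'', and bounding the rate at which a probability can change with the underlying density.

\begin{lem}\label{lem:delete}
Let $y$ be large, $\mu=\log_2y$, $1\le K\le\mu^{1/4}$, and $\lambda>0$. Suppose that $R(s)=\sum_{d\mid s}c_d$, where every $c_d\ge0$, and $c_d=0$ unless $\omega(d)\ge\mu/100$. Then
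\[ \PP\bigl(\lambda<R(\bs)\le e^K\lambda\bigr)\ll\frac{K^2}{\sqrt\mu}\,\PP\bigl(R(\bs)\le\lambda\bigr)+e^{-K}. \]
\end{lem}

\begin{proof}
Put $\delta=200K/\mu$, so that $\delta\le1/2$. Form $\bs'$ from $\bs$ by resetting the exponent of each odd prime to $0$, independently and with probability $\delta$. Given $\bs$, a divisor $d$ of $\bs$ with $c_d>0$ still divides $\bs'$ with probability at most $(1-\delta)^{\mu/100-1}\le2e^{-2K}$. Thus $\EE(R(\bs')\mid\bs)\le2e^{-2K}R(\bs)$. By Markov's inequality, applied conditionally on $\bs$,
\begin{equation}\label{eq:markov}
\PP\bigl(R(\bs)\le e^K\lambda\bigr)\le\PP\bigl(R(\bs')\le\lambda\bigr)+2e^{-K}.
\end{equation}

Next we compare the laws of $\bs'$ and $\bs$. For each even smooth $s$,
\[ \frac{\PP(\bs'=s)}{\PP(\bs=s)}=(1-\delta)^{\omega(s)-1}\prod_{\substack{\ell\le y\\ \ell\nmid s}}\Bigl(1+\frac{\delta}{\ell-2}\Bigr)\le\exp\bigl(\delta(\mu-\omega(s)+O(1))\bigr). \]
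This is at most $1+O(K^2/\sqrt\mu)$ if $\omega(s)\ge\mu-K\sqrt\mu$. To handle the other $s$, note that $\omega(\bs')$ is a sum of independent Bernoulli variables and has mean $m=\mu+O(K)$. So with $t=\mu^{-1/2}$,
\[ \PP\bigl(\omega(\bs')<\mu-K\sqrt\mu\bigr)\le e^{t\mu-K}\,\EE\,e^{-t\omega(\bs')}\le e^{t\mu-K-(t-t^2/2)m}\ll e^{-K}. \]
It follows that
\[ \PP\bigl(R(\bs')\le\lambda\bigr)\le\bigl(1+O(K^2/\sqrt\mu)\bigr)\,\PP\bigl(R(\bs)\le\lambda\bigr)+O(e^{-K}). \]
Insert this in \eqref{eq:markov} and subtract $\PP(R(\bs)\le\lambda)$ from both sides.
\end{proof}

\section{Definition of light, critical, and heavy representations}\label{sec:reps}

From now on $x$ is large, and
\[ T:=\log_2x,\qquad U:=(\log_3x)^3,\qquad z:=x^{1/U},\qquad y:=x^{1/U^2}. \]
An integer in $[1,x]$ has at most $U^2$ prime factors exceeding $y$, counted with multiplicity. Put
\[ \W:=\V_\phi(x)\cup\V_\sigma(x),\qquad H:=\sum_{w\in\W}\frac1w. \]
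We call a quantity \emph{negligible} if it is $O(x/(T\log x))$. We have $U=T^{o(1)}$, and $HT=e^{o(U)}$ by Lemma \ref{lem:recip}. In particular, $HT^{O(1)}e^{-cU}x/\log x$ is negligible for each fixed $c>0$.

A \emph{representation} is a triple $(f,w,p)$ with
\[ w\in\V_f(x/z),\qquad \Omega(w)\le10T,\qquad f(p)\le x/w,\qquad P^+(f(p))>y. \]
Its \emph{value} is $f(p)w$. Two distinct representations $(f,w,p)$ and $(f',w',p')$ are \emph{rivals} if they have the same value and some prime $Q>y$ divides both $f(p)$ and $f'(p')$.

\begin{lem}\label{lem:capture}
With a negligible number of exceptions, each $v\in\V_\phi(x)\cap\V_\sigma(x)$ is the value of a pair of rival representations.
\end{lem}

\begin{proof}
We may suppose that $v>\sqrt x$ and, by \eqref{eq:many}, that $\Omega(v)\le10T$. Every preimage of $v$ under $\phi$ or $\sigma$ is $O(xT)$, and only $O(xT/(\log x)^3)$ integers of this size have a squarefull divisor exceeding $(\log x)^6$. So we may also suppose that no preimage of $v$ has such a divisor.

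We first discard the $v$ with $P^+(v)\le z$. Write $v=\phi(n)$, and call a prime $p\mid n$ \emph{large} if $p-1>x^{1/T^2}$. A large prime divides $n$ only once, so $v=(p-1)w$ with $w\in\W$ and $x/w>x^{1/T^2}$. Applying \eqref{eq:poor} with $X=x/w$ and summing over $w$, we see that the number of $v$ for which some large prime is poor is $O(HT^3x/(\log x)^{1.1})$. This is negligible.

For the remaining $v$, each large prime has $\Omega(p-1)\ge T/4$, so there are at most $40$ of them. Since $\Omega(n)\le\Omega(v)+1\le10T+1$, the other prime factors of $n$ have product $x^{o(1)}$. But $n\ge v>\sqrt x$, and so $v=(p-1)w$ for some $w\in\W$ and some $p$ with $p-1>x^{1/100}$. Now apply the last assertion of Lemma \ref{lem:model}, with $X=x/w$ and with $z$ in place of $y$. As $u\ge U/100$, the number of these $v$ with $P^+(v)\le z$ is $O(He^{-U/500}x/\log x)$, which is again negligible.

Finally, suppose that $Q:=P^+(v)>z$. For each $f\in\{\phi,\sigma\}$, choose $n$ with $f(n)=v$ and a prime power $p^j\parallel n$ with $Q\mid f(p^j)$. Then $p^j>f(p^j)/2>(\log x)^6$, which forces $j=1$. Thus $(f,f(n/p),p)$ is a representation with value $v$, and $Q\mid f(p)$. The two choices of $f$ give a pair of rivals.
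\end{proof}

For $w,w'\in\W$, we always write
\[ \frac{w'}{w}=\frac gh,\qquad \gcd(g,h)=1. \]
Then $g\mid w'$ and $h\mid w$, and for every positive integer $a$,
\begin{equation}\label{eq:div}
w'\mid aw\quad\Longleftrightarrow\quad g\mid a.
\end{equation}
We say that $(f,w,p)$ is \emph{beaten} if it has a rival $(f',w',p')$ with $\omega(g)\ge\omega(h)$. Exchanging two rivals exchanges $g$ and $h$, so \emph{in every pair of rivals at least one is beaten}.

Say that $w'$ is \emph{far from} $w$ if $\omega(g)>T/50$. For smooth $s$, define
\begin{equation}\label{eq:Rdef}
R_w(s):=\sum_{\substack{k\le x\\ k\text{ rough}}}\frac1k\,\#\{w'\in\W: w'\text{ is far from }w,\ w'\mid skw\}.
\end{equation}
Put $\lambda:=e^{-U^2}\log x$. A representation $(f,w,p)$ is \emph{light} if $R_w(f(p)_y)\le\lambda$, \emph{heavy} if $R_w(f(p)_y)>e^{3U^2}\lambda$, and \emph{critical} otherwise. We let $\Nl$ and $\Nc$ denote the numbers of light and of critical representations.

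\begin{rmk}
The quantity $R_w(f(p)_y)$ stands in for the number of candidates in the sketch. The sum over $k$ removes the dependence on the rough part of $f(p)$, about which Lemma \ref{lem:model} says nothing. The restriction to far $w'$ is what allows us to use Lemma \ref{lem:delete}.
\end{rmk}

\section{Two sieve estimates}

\begin{lem}\label{lem:heavy}
The number of distinct values of heavy representations is negligible.
\end{lem}

\begin{proof}
Let $r(n)$ be the number of divisors of $n$ that lie in $\W$, and put
\[ r^*(m):=\sum_{\substack{k\le x\\ k\text{ rough}}}\frac{r(mk)}{k}. \]
An integer $n\le x^2$ has at most $4^{U^2}$ rough divisors, so
\[ \sum_{m\le x}\frac{r^*(m)}{m}\le4^{U^2}\sum_{n\le x^2}\frac{r(n)}n\ll4^{U^2}H\log x. \]
Suppose that $(f,w,p)$ is heavy, and set $m=f(p)_y\,w$. Then $r^*(m)\ge R_w(f(p)_y)>e^{2U^2}\log x$, and the value $f(p)w$ is the product of $m$ and a rough integer in $(y,x/m]$. By Lemma \ref{lem:standard}(i), the number of such values is
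\[ \ll\sum_{m\le x}\frac{x}{m\log y}\cdot\frac{r^*(m)}{e^{2U^2}\log x}\ll HU^2\Bigl(\frac4{e^2}\Bigr)^{U^2}\frac{x}{\log x}.\qedhere \]
\end{proof}

The next proof sieves on a large prime shared by two shifted primes. This is also the first step of the iteration in \cite[\S4]{FP12}, which follows \cite{MP88} and \cite[\S5]{ford98}. Here it is the only step.

\begin{lem}\label{lem:light}
The number of representations that are both light and beaten is negligible.
\end{lem}

\begin{proof}
Fix $f$ and $w$. Suppose that $(f,w,p)$ is light and has a rival $(f',w',p')$ with $\omega(g)\ge\omega(h)$. Write $f(p)=aQ$ and $f'(p')=a'Q$ with $Q>y$. Then $aw=a'w'$, and
\begin{equation}\label{eq:conds}
a\le x,\qquad R_w(a_y)\le\lambda,\qquad w'\in\W,\qquad w'\mid aw,\qquad \omega(h)\le\omega(g).
\end{equation}
Given $a$, $w'$, and $f'$, the number $a'$ is determined, and $Q\in(y,x/(aw)]$ is a prime for which $p=aQ+\epsilon$ and $p'=a'Q+\epsilon'$ are prime. Here the signs $\epsilon,\epsilon'$ are determined by $f,f'$. Since the two representations are distinct, $(a,\epsilon)\ne(a',\epsilon')$. By Lemma \ref{lem:standard}(i), the number of possible $p$ is
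\begin{equation}\label{eq:sieved}
\ll\frac{xT^3}{w(\log y)^3}\sum_{(a,w')}\frac1a,
\end{equation}
where the sum is over the pairs satisfying \eqref{eq:conds}.

First take the pairs in which $w'$ is far from $w$. Writing $a=sk$ with $s$ smooth and $k$ rough, we see from \eqref{eq:Rdef} that they contribute at most
\[ \sum_{\substack{s\text{ smooth}\\ R_w(s)\le\lambda}}\frac{R_w(s)}s\ll\lambda\log y. \]

In the other pairs, $\omega(h)\le\omega(g)\le T/50$. We have $h\mid w$, and $g\mid a$ by \eqref{eq:div}, and these two divisors determine $w'$. For any $n$, the number of $d\mid n$ with $\omega(d)\le T/50$ is at most
\[ 100^{T/50}\sum_{d\mid n}100^{-\omega(d)}=100^{T/50}\prod_{\ell^j\parallel n}\Bigl(1+\frac j{100}\Bigr)\le(\log x)^{0.1}\,1.01^{\Omega(n)}. \]
Since $\Omega(w)\le10T$, it follows from \eqref{eq:euler} that these pairs contribute at most
\[ (\log x)^{0.2}\,1.01^{10T}\sum_{a\le x}\frac{1.01^{\Omega(a)}}a\ll(\log x)^{1.31}. \]

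Thus the sum in \eqref{eq:sieved} is $O(e^{-U^2}(\log x)^2)$. Summing over $f$ and $w$ gives a total of $O(HT^3U^6e^{-U^2}x/\log x)$.
\end{proof}

\section{Counting common values: Application of Lemma \ref{lem:delete}}

\subsection{Critical versus light}
We now compare $\Nc$ with $\Nl$, without estimating either.

\begin{prop}\label{prop:crit}
We have
\[ \Nc\ll\frac{U^4}{\sqrt T}\,\Nl+\frac{x}{T\log x}. \]
\end{prop}

\begin{proof}
Fix $f$ and $w\in\V_f(x/z)$ with $\Omega(w)\le10T$. By \eqref{eq:div}, the condition $w'\mid skw$ in \eqref{eq:Rdef} holds exactly when $g_y\mid s$ and $(g/g_y)\mid k$. Grouping the $w'$ according to $d=g_y$, we obtain $R_w(s)=\sum_{d\mid s}c_d$ with coefficients $c_d\ge0$ that do not depend on $s$. If $w'$ is far from $w$, then
\[ \omega(g_y)>T/50-U^2\ge\mu/100,\qquad\text{where }\mu=\log_2y\sim T. \]
So Lemma \ref{lem:delete} applies to $R_w$ with $K=3U^2$, and gives
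\[ \PP\bigl(\lambda<R_w(\bs)\le e^{3U^2}\lambda\bigr)\ll\frac{U^4}{\sqrt T}\,\PP\bigl(R_w(\bs)\le\lambda\bigr)+e^{-3U^2}. \]
Multiply by $\pi(x/w)$ and use Lemma \ref{lem:model} with $X=x/w\ge z$, so that $u\ge U$ and $\eta\ll e^{-U/5}$. Up to errors $O(e^{-U/5}\pi(x/w))$, the two probabilities become the numbers of critical and of light representations with the given $f$ and $w$. Since $\pi(x/w)\ll Ux/(w\log x)$, the sum of all the errors over $f$ and $w$ is $O(HUe^{-U/5}x/\log x)$, which is negligible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:capture}, all but negligibly many common values are values of beaten representations. By Lemmas \ref{lem:heavy} and \ref{lem:light}, only negligibly many of them come from a beaten representation that is heavy or light. Hence
\begin{equation}\label{eq:upper}
V_{\phi,\sigma}(x)\le\Nc+O\Bigl(\frac{x}{T\log x}\Bigr).
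\end{equation}

To bound $\Nl$, we may ignore the beaten representations, by Lemma \ref{lem:light}. We may also ignore those whose value is not in $\W$. Indeed, given $f$ and $w$, fix $n$ with $f(n)=w$. Then $f(p)w=f(pn)\in\W$ unless $p$ is one of the $O(\log x)$ prime factors of $n$. This leaves $O((x/z)\log x)$ exceptions in all, a negligible number.

Two unbeaten representations of the same $v\in\W$ cannot be rivals. Their primes $P^+(f(p))$ are therefore distinct prime factors of $v$ exceeding $y$. So each $v\in\W$ has at most $U^2$ unbeaten representations, and
\begin{equation}\label{eq:lower}
\Nl\le U^2\,\#\W+O\Bigl(\frac{x}{T\log x}\Bigr).
\end{equation}

Combining \eqref{eq:upper}, Proposition \ref{prop:crit}, and \eqref{eq:lower}, and using $V_\phi(x)\ge\pi(x)\gg x/\log x$, we conclude that
\[ V_{\phi,\sigma}(x)\ll\frac{U^6}{\sqrt T}\,\#\W+\frac{x}{T\log x}\ll\frac{(\log_3x)^{18}}{(\log_2x)^{1/2}}\,\bigl(V_\phi(x)+V_\sigma(x)\bigr). \]
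This proves Theorem \ref{thm:main}, and with it Theorem A. \qed

\begin{thebibliography}{FLP10}

\bibitem[Erd35]{erdos35} P. Erd\H{o}s, \emph{On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\phi$-function}, Quart. J. Math. \textbf{6} (1935), 205--213.

\bibitem[For98]{ford98} K. Ford, \emph{The distribution of totients}, Ramanujan J. \textbf{2} (1998), 67--151; revised version, arXiv:1104.3264.

\bibitem[For24]{ford24} K. Ford, \emph{Poisson approximation of prime divisors of shifted primes}, arXiv:2408.03803 (2024).

\bibitem[FLP10]{FLP10} K. Ford, F. Luca, and C. Pomerance, \emph{Common values of the arithmetic functions $\phi$ and $\sigma$}, Bull. Lond. Math. Soc. \textbf{42} (2010), 478--488.

\bibitem[FP12]{FP12} K. Ford and P. Pollack, \emph{On common values of $\phi(n)$ and $\sigma(m)$, II}, Algebra Number Theory \textbf{6} (2012), 1669--1696; arXiv:1012.0080.

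\bibitem[Gri99]{grimmett} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, Berlin, 1999.

\bibitem[HR74]{HR74} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, London, 1974.

\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem[MP88]{MP88} H. Maier and C. Pomerance, \emph{On the number of distinct values of Euler's $\phi$-function}, Acta Arith. \textbf{49} (1988), 263--275.

\bibitem[Ope26]{OAI} OpenAI, \emph{An asymptotic formula for the number of totients}, preprint, September 25, 2026, \texttt{github.com/openai/math}.

\bibitem[Pom86]{pomerance86} C. Pomerance, \emph{On the distribution of the values of Euler's function}, Acta Arith. \textbf{47} (1986), 63--70.

\end{thebibliography}

\end{document}
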